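\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Error amplification in the Prony system]{Error amplification in the
Prony system with clustered nodes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery of a signal $F=\sum_{j=1}^d a_j\delta(x-x_j)$ from its
first $2d$ moments, known up to an error $\e$, when the nodes form a cluster of
size $h$. Akinshin, Goldman and Yomdin showed that the signals compatible with
such data concentrate along the Prony varieties, and they found the order of
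the worst case error in the amplitudes, the nodes and the varieties.

We give a short, self-contained proof of these results. It rests on one explicit
differential equation, read off from Hermite's interpolation formula, along
which the moments move on straight lines. The upper bounds come from its speed,
and the lower bounds from its signs when the noise is one small extra spike.

The upper bounds keep their original explicit constant and hold for a wider
range of $\e$. The lower bounds now match them also in their dependence on the
position of the cluster.
\end{abstract}

\maketitle

\section{Introduction}

Recovering a spike-train from noisy moments amounts to solving the Prony system,
which is badly conditioned when the nodes are close to one another. For a single
cluster of nodes, Akinshin, Goldman and Yomdin \cite{AGY} determined both the
size and the shape of the resulting uncertainty.

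The purpose of this note is to prove their main results by a simpler argument.
Beyond calculus, we use only the existence and continuation of solutions of a
smooth ordinary differential equation.

\subsection{The setting}

Our terminology is that of \cite{AGY}. Fix $d\ge2$ and put $n=2d-1$. A
\emph{signal} $F=\sum_{j=1}^d a_j\delta(x-x_j)$ is identified with the point
$(a,x)$ of the open set
$$
\cP=\{(a,x)\in\R^d\times\R^d:\ x_1<\dots<x_d,\ \ a_j\ne0\text{ for all }j\}.
$$
Its moments are $m_k(F)=\sum_j a_jx_j^k$, and the \emph{Prony mapping} is
$$
PM:\cP\to\R^{2d},\qquad PM(F)=(m_0(F),\dots,m_n(F)).
$$
We write $\|\cdot\|$ for the maximum norm, $d_H$ for the corresponding Hausdorff
distance, and $Q_R(\nu)$ for the closed cube $\{\nu':\|\nu'-\nu\|\le R\}$.

\begin{definition}
The \emph{error set} of $F$ and its \emph{Prony varieties}, for $0\le q\le n$, are
\begin{align*}
E_\e(F)&=\{F'\in\cP:\ \|PM(F')-PM(F)\|\le\e\},\\
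S_q(F)&=\{F'\in\cP:\ m_k(F')=m_k(F),\ k=0,\dots,q\}.
\end{align*}
\end{definition}

\begin{definition}
Let $h=\frac12(x_d-x_1)$ and $\kappa=\frac12(x_1+x_d)$. The signal $F=(a,x)$
forms an \emph{$(h,\kappa,\eta,m,M)$-regular cluster} if $h\le\frac12$,
$x_{j+1}-x_j\ge\eta h>0$ and $0<m\le|a_j|\le M$ for all $j$.
\end{definition}

\subsection{Normalization}

From now on $F$ is such a cluster. Let $\Psi:\cP\to\cP$ keep the amplitudes and
replace each node $t$ by $(t-\kappa)/h$. We call $G=\Psi(F)$ the \emph{model
signal}, and put
$$
\bar E_\e(F)=\Psi(E_\e(F)),\qquad \nu=PM(G),\qquad
\alpha=\frac{1+|\kappa|}{h}\ge2 .
$$
The nodes of $G$ lie in $[-1,1]$ with gaps at least $\eta$, so
$\eta\le2/(d-1)\le2$.

\subsection{Sketch of the results}

Let $\e\le R\alpha^{-n}$, where $R>0$ is an explicit constant depending on
$d,\eta,m$. Up to explicit factors depending on $d,\eta,m,M$, the following
holds.

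\begin{enumerate}
\item \emph{In moment coordinates, $\bar E_\e(F)$ lies between two
parallelepipeds. For every $q$ it stays within distance $\alpha^q\e$ of $S_q(G)$}
(Theorem \ref{thm.geometry}).
\item \emph{The worst case error has order $\alpha^n\e$ for the amplitudes and
for the whole signal, and order $h\alpha^n\e$ for the nodes}
(Theorem \ref{thm.errors}).
\item \emph{The worst case error in recovering $S_q(G)$ has order $\alpha^q\e$}
(Theorem \ref{thm.varieties}).
\end{enumerate}

These statements contain Theorems 5.1, 5.2, 6.1, 6.2 and 6.4 of \cite{AGY}.
There the upper and lower bounds in item (2) are a factor of order
$(1+|\kappa|)^{2n}$ apart, and this gap is closed here. We do not discuss the
applications given in \cite{AGY} to Fourier data, to signals with nodes outside
the cluster, or to algorithms.

\subsection{Organization of the note}

Section \ref{sec.related} describes earlier work. In Section \ref{sec.inverse}
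we introduce the differential equation and use it to invert the Prony mapping.
Section \ref{sec.geometry} treats the shape of the error set, and Section
\ref{sec.errors} the worst case errors. The Appendix compares our constants with
those of \cite{AGY}; the proofs do not depend on it.

\section{Related work and discussion}\label{sec.related}

\subsection{The original proof}

In \cite{AGY} the Prony mapping is inverted by a quantitative inverse function
theorem. Its proof combines Gautschi's bound for confluent Vandermonde matrices
\cite{Gau62}, estimates of second derivatives and Taylor remainders, and
invariance of domain. The longest part of the argument concerns the lower
bounds. One must show that a large error is visible in the nodes and in the
amplitudes separately, and this is done by two perturbation arguments for blocks
of the Jacobian, using a second theorem of Gautschi.

Here the mapping is never replaced by its linear part, so there is no remainder
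to estimate. The lower bounds follow because every node, and one extreme
amplitude, moves monotonically along a suitable trajectory. The normalization,
and the passage from the inversion theorem to the geometry of the error set in
Section \ref{sec.geometry}, are in substance those of \cite{AGY}.

\subsection{Other results on clusters}

The case $d=2$ is treated explicitly in \cite{AGGY}, and the global geometry of
the Prony varieties in \cite{GSY}. Batenkov, Goldman and Yomdin \cite{BGY}
obtain minimax rates for Fourier data and partially clustered nodes, again
through a quantitative inverse function theorem. Error bounds for particular
algorithms are proved by Katz, Diab and Batenkov \cite{KDB} for Prony's method,
and by Huang and Liu \cite{HL} for ESPRIT. Polynomial interpolation is used to
compare atomic measures through their moments by Wu and Yang \cite{WY}, and in
the study of the Bayes risk for a cluster by Wen, Lu, Jiang and Chui \cite{WLJC}.

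\subsection{Sources of the method}

The ingredients are classical. Inverting a map by lifting segments goes back to
Hadamard \cite{Had} and Wa\.zewski \cite{Waz}, and homotopy continuation was
applied to the numerical solution of Prony systems in \cite{Bat}. The
description of the inverse Jacobian by Hermite's polynomials, and the way we
bound their coefficients in Lemma \ref{lem.speed}, come from Gautschi's work
\cite{Gau62,Gau68,Gau70}. For positive measures, the equation for the nodes in
\eqref{eq.flow} is the identity behind A.~Markov's theorem on the monotonicity
of zeros of orthogonal polynomials \cite[\S6.12]{Sze}. The effect of an added
point mass on these zeros is also a familiar subject, see \cite{CR}. Our
contribution is to combine these ideas, for amplitudes of arbitrary signs, into
one argument that gives all the upper and lower bounds. None of the cited results
is assumed below.

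\section{Inversion of the Prony mapping}\label{sec.inverse}

\subsection{A flow that moves the moments linearly}

For a polynomial $p(t)=\sum_{k=0}^n p_kt^k$ and $v=(v_0,\dots,v_n)\in\R^{2d}$ put
$$
\pair vp=\sum_k v_kp_k,\qquad |p|_1=\sum_k|p_k| .
$$
Then $|\pair vp|\le\|v\|\,|p|_1$, and the norm $|\cdot|_1$ is submultiplicative.
Given distinct nodes $y_1,\dots,y_d$, let
\begin{gather*}
\ell_j(t)=\prod_{i\ne j}\frac{t-y_i}{y_j-y_i},\qquad
\sigma_j=\ell_j'(y_j)=\sum_{i\ne j}\frac1{y_j-y_i},\\
H_j(t)=\bigl(1-2\sigma_j(t-y_j)\bigr)\ell_j(t)^2,\qquad
T_j(t)=(t-y_j)\ell_j(t)^2 .
\end{gather*}
Hermite's formula states that
\begin{equation}\label{eq.hermite}
p=\sum_{j=1}^d\bigl(p(y_j)H_j+p'(y_j)T_j\bigr)\qquad\text{if }\deg p\le n .
\end{equation}
Indeed, the difference of the two sides has degree less than $2d$ and a double
zero at each $y_j$.

For $v\in\R^{2d}$ consider the following system for a path
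$\gamma(s)=(b(s),y(s))$ in $\cP$, where $H_j,T_j$ are formed from the current
nodes $y(s)$:
\begin{equation}\label{eq.flow}
\dot b_j=\pair v{H_j},\qquad \dot y_j=\frac{\pair v{T_j}}{b_j},\qquad j=1,\dots,d .
\end{equation}
Its right-hand side is smooth on $\cP$. By \eqref{eq.hermite}, along any solution
$$
\frac{d}{ds}\sum_j b_j\,p(y_j)
=\sum_j\bigl(p(y_j)\pair v{H_j}+p'(y_j)\pair v{T_j}\bigr)=\pair vp .
$$
Taking $p=t^k$ for $k=0,\dots,n$ we obtain
\begin{equation}\label{eq.linear}
PM(\gamma(s))=PM(\gamma(0))+sv .
\end{equation}

\subsection{The inversion theorem}

Fix any $r$ with $0<r\le\min\{m/3,\ \eta/(12d)\}$; the largest choice gives the
widest range of $\e$ below. Put
\begin{gather*}
L=\frac{(2/\eta)^{d-1}}{\bigl(\lfloor\frac{d-1}2\rfloor!\bigr)^2},\qquad
A=\Bigl(1+\frac{4(1+\ln d)}{\eta}\Bigr)L^2,\qquad C=2A\max\{1,1/m\},\\
R=\frac r{3C},\qquad \frac1c=d(1+r)^n\bigl(1+n(M+r)\bigr).
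\end{gather*}
Let $B=Q_r(G)$. Every $(b,y)\in B$ satisfies
\begin{equation}\label{eq.box}
\tfrac23m\le|b_j|\le2M,\qquad |y_j|\le1+r\le\tfrac{13}{12},\qquad
y_{j+1}-y_j\ge\eta-2r>0 .
\end{equation}
Thus $B$ is a compact subset of $\cP$.

\begin{lemma}\label{lem.speed}
On $B$ the right-hand side of \eqref{eq.flow} has norm at most $C\|v\|$.
\end{lemma}

\begin{proof}
Let $\theta=(1-3r/\eta)^{-1}$. Bernoulli's inequality gives
$\theta^{-n}\ge1-n/(4d)\ge\frac12$. Since $\eta\le2$,
$$
|t-y_i|_1\le2+r\le2\theta,\qquad
\frac{2+r}{\eta-2r}\le\frac2\eta\cdot\frac{1+r/\eta}{1-2r/\eta}\le\frac{2\theta}\eta .
$$
By \eqref{eq.box}, $|y_j-y_i|\ge|j-i|(\eta-2r)$. Hence
$$
|\ell_j|_1\le\frac{(2\theta/\eta)^{d-1}}{(j-1)!\,(d-j)!}\le\theta^{d-1}L,
\qquad |\sigma_j|\le\frac{1+\ln d}{\eta-2r},
$$
the latter because the terms of $\sigma_j$ with $i<j$ and with $i>j$ have
opposite signs. Multiplying these bounds, and using $A\ge3L^2$, we get
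$$
|H_j|_1\le\theta^nA\le2A,\qquad
\frac{|T_j|_1}{|b_j|}\le\frac{2\theta^nL^2}{2m/3}\le\frac{2A}m .\qedhere
$$
\end{proof}

\begin{lemma}\label{lem.lift}
If $\|G'-G\|+C\|v\|\le r$, then the solution of \eqref{eq.flow} with
$\gamma(0)=G'$ exists and stays in $B$ for $0\le s\le1$. It satisfies
$PM(\gamma(1))=PM(G')+v$ and $\|\gamma(1)-G'\|\le C\|v\|$.
\end{lemma}

\begin{proof}
We may assume $v\ne0$. As long as the solution remains in $B$, Lemma
\ref{lem.speed} gives $\|\gamma(s)-G'\|\le sC\|v\|$. So it cannot reach the
boundary of $B$ before $s=1$. Since $B$ is compact in $\cP$, the solution
continues up to $s=1$. Now apply \eqref{eq.linear}.
\end{proof}

\begin{theo}\label{thm.inverse}
Every point of $Q_R(\nu)$ has exactly one preimage in $\cP$ under $PM$. The
preimages $G',G''$ of $\nu',\nu''\in Q_R(\nu)$ satisfy
$$
c\,\|\nu''-\nu'\|\le\|G''-G'\|\le C\,\|\nu''-\nu'\| .
$$
\end{theo}

\begin{proof}
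If two signals have the same image, their difference is a measure on at most
$2d$ points that annihilates all polynomials of degree less than $2d$. Testing
it on the Lagrange polynomials of these points shows that it vanishes. So $PM$
is injective on $\cP$.

Lemma \ref{lem.lift}, started at $G$ with $v=\nu'-\nu$, produces $G'$ and gives
$\|G'-G\|\le CR=r/3$. Start it again at $G'$ with $v=\nu''-\nu'$, which is
allowed since $C\|v\|\le2r/3$. By injectivity the path ends at $G''$, and the
upper bound follows. The lower bound is the mean value theorem on the convex set
$B$, where the absolute values of the partial derivatives of each $m_k$ add up
to at most $1/c$.
\end{proof}

\section{The shape of the error set}\label{sec.geometry}

For $\e,\beta>0$ let
$$
\Pi_{\e,\beta}(G)=\{G'\in\cP:\ |m_k(G')-m_k(G)|\le\e\beta^k,\ k=0,\dots,n\}.
$$
The \emph{local Prony variety} through a point $G'\in\Pi_{\e,\alpha}(G)$ is
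$$
S^\pi_q(G')=S_q(G')\cap\Pi_{\e,\alpha}(G).
$$
In particular, $S^\pi_q(G)$ is the set denoted by $S_{q,\e,\alpha}(G)$ in
\cite{AGY}.

\begin{theo}\label{thm.geometry}
Let $F$ form an $(h,\kappa,\eta,m,M)$-regular cluster with model signal $G$, and
put $\e'=(1+|\kappa|)^{-n}\e$.
\begin{enumerate}
\item For every $\e>0$,
$$
\Pi_{\e',1/h}(G)\subset\bar E_\e(F)\subset\Pi_{\e,\alpha}(G).
$$
If $\kappa=0$, the three sets coincide.
\item Let $0<\e\le R\alpha^{-n}$ and $0\le q\le n$. For $G'\in\bar E_\e(F)$ put
$\Delta=\max_{k\le q}|m_k(G')-m_k(G)|$. Then
$$
c\Delta\le d_H\bigl(S^\pi_q(G),S^\pi_q(G')\bigr)\le C\Delta\le C\alpha^q\e .
$$
In particular, every point of $\bar E_\e(F)$ is within distance $C\alpha^q\e$ of
$S^\pi_q(G)$.
\end{enumerate}
\end{theo}

\begin{proof}
For $G'=\Psi(F')$ put $u=PM(F')-PM(F)$ and $v=PM(G')-PM(G)$. The definition of
$\Psi$ gives
\begin{equation}\label{eq.change}
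v_k=\pair u{h^{-k}(t-\kappa)^k},\qquad u_k=\pair v{(ht+\kappa)^k}.
\end{equation}
By the first identity, $|v_k|\le\alpha^k\|u\|$. By the second, if
$|v_l|\le\e'h^{-l}$ for all $l$, then $|u_k|\le\e'(1+|\kappa|)^k\le\e$. This
proves statement 1.

Under the assumption of statement 2, the parallelepiped
$\{\nu':|\nu'_k-\nu_k|\le\e\alpha^k\text{ for all }k\}$ lies in $Q_R(\nu)$. By
Theorem \ref{thm.inverse}, $PM$ maps $\Pi_{\e,\alpha}(G)$ bijectively onto it.
The images of $S^\pi_q(G)$ and $S^\pi_q(G')$ are two slices obtained by fixing
the first $q+1$ coordinates. They differ by the translation
$(v_0,\dots,v_q,0,\dots,0)$, so each point of one slice is at distance exactly
$\Delta\le\alpha^q\e$ from the other slice. The inequalities of Theorem
\ref{thm.inverse} now give the bounds on $d_H$. The last assertion follows
because $G'\in S^\pi_q(G')$.
\end{proof}

\section{Worst case errors}\label{sec.errors}

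Let $\rho(F,\e)$, $\rho_a(F,\e)$ and $\rho_x(F,\e)$ be the suprema of
$\|F'-F\|$, $\|a'-a\|$ and $\|x'-x\|$, respectively, over
$F'=(a',x')\in E_\e(F)$. Clearly $\rho\ge\rho_a$.

\begin{theo}\label{thm.errors}
Let $F$ form an $(h,\kappa,\eta,m,M)$-regular cluster.
\begin{enumerate}
\item For $0<\e\le R\alpha^{-n}$,
$$
\rho_a(F,\e)\le\rho(F,\e)\le C\alpha^n\e,\qquad \rho_x(F,\e)\le Ch\alpha^n\e .
$$
\item For every $\e>0$,
$$
\rho_a(F,\e)\ge\frac{\min\{\alpha^n\e,R\}}{5^n},\qquad
\rho_x(F,\e)\ge\frac{h\min\{\alpha^n\e,R\}}{5^nM}.
$$
\end{enumerate}
\end{theo}

\begin{proof}
Theorem \ref{thm.geometry} with $q=n$ gives $\|G'-G\|\le C\alpha^n\e$ on
$\bar E_\e(F)$. The map $\Psi^{-1}$ keeps the amplitudes and multiplies
differences of nodes by $h<1$. This proves statement 1.

The error set grows with $\e$, so in statement 2 we may assume
$\alpha^n\e\le R$. Choose $\omega=\pm1$ with $\omega\kappa\le0$. As noise we take
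the moments of the extra spike $\e\,\delta(x-\omega)$. In the model coordinate it
sits at $z=(\omega-\kappa)/h=\omega\alpha$, so we put
$$
v=\e(1,z,\dots,z^n),\qquad\text{that is,}\qquad \pair vp=\e\,p(z).
$$
Since $\|v\|=\alpha^n\e\le R$, Lemma \ref{lem.lift} gives a path in $B$ from $G$
to a signal $G^*$ with $PM(G^*)=\nu+v$. By \eqref{eq.change}, the $k$-th moments
of $\Psi^{-1}(G^*)$ and $F$ differ by $\e\omega^k$. Hence $G^*\in\bar E_\e(F)$.

Along this path, \eqref{eq.flow} reads
$$
\dot y_j=\e\,\ell_j(z)^2\,\frac{z-y_j}{b_j},\qquad
\dot b_j=\e\,\ell_j(z)^2\Bigl(1+2\sum_{i\ne j}\frac{z-y_j}{y_i-y_j}\Bigr).
$$
By \eqref{eq.box} and $\alpha\ge2$, the point $z$ lies on one side of all the
nodes, at distance at least $\alpha-\frac{13}{12}\ge\frac{11}{24}\alpha$ from
each, while any two nodes are at most $\frac{13}6$ apart. So every quotient
$|z-y_k|/|y_i-y_j|$ is at least $\alpha/5$. It follows that
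$\ell_j(z)^2\ge(\alpha/5)^{n-1}$ and
$$
|\dot y_j|\ge\frac\e M\Bigl(\frac\alpha5\Bigr)^n\qquad\text{for every }j .
$$
For the node farthest from $z$ (that is, $j=1$ if $\omega=1$ and $j=d$ if
$\omega=-1$) all the terms in the sum are positive. For this $j$,
$$
\dot b_j\ge\e\Bigl(\frac\alpha5\Bigr)^n .
$$
These derivatives are continuous and do not vanish, so they keep their signs.
Integrating over $0\le s\le1$ and applying $\Psi^{-1}$ proves statement 2.
\end{proof}

The same signal $G^*$ settles the question for the varieties. Put
$$
\bar\rho_q(F,\e)=\sup_{G'\in\bar E_\e(F)}d_H\bigl(S^\pi_q(G),S^\pi_q(G')\bigr).
$$

\begin{theo}\label{thm.varieties}
Let $F$ form an $(h,\kappa,\eta,m,M)$-regular cluster. For
$0<\e\le R\alpha^{-n}$ and $0\le q\le n$,
$$
c\,\alpha^q\e\le\bar\rho_q(F,\e)\le C\alpha^q\e .
$$
\end{theo}

\begin{proof}
Apply statement 2 of Theorem \ref{thm.geometry}, noting that $\Delta=\alpha^q\e$
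for $G'=G^*$.
\end{proof}

\begin{remark}
In \cite{AGY} the large errors are exhibited on the Prony curve $S_{n-1}(G)$.
This curve is also a trajectory of \eqref{eq.flow}. Let $\e\le Rh^n$ and
$v=(0,\dots,0,\e h^{-n})$. By \eqref{eq.change}, the path from $G$ ends in
$\bar E_\e(F)$. With $w_j=\prod_{i\ne j}(y_j-y_i)$ the system becomes
$$
\dot y_j=\frac{\e h^{-n}}{b_jw_j^2},\qquad
\dot b_j=-\frac{2\sigma_j\,\e h^{-n}}{w_j^2}.
$$
On $B$ we have $|w_j|\le(13/6)^{d-1}$ and $-\sigma_1\ge6/13$. So along the curve
every node of the model signal, and the first amplitude, moves by at least a
constant times $\e h^{-n}$.
\end{remark}

\appendix
\section{Comparison of the constants}

The constants of \cite[Theorem 4.1 and Appendix B]{AGY} are, in our notation,
\begin{gather*}
C_1=A\max\{1,1/m\},\qquad C_2=d(1+nM),\qquad \frac1{C_3}=C_2+\frac1{2C_1},\\
C_4=2C_1,\qquad R_0=\frac1{48\,C_1^2\,d(M+1)n^2},
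\end{gather*}
where $R_0$ is the radius called $R$ there. Thus $C=C_4$.

Since $2/\eta\ge d-1$, we have $L\ge1$, and therefore
$C_1\ge\max\{1/m,4/\eta\}$. Hence
$$
r_0=3CR_0=\frac1{8\,C_1d(M+1)n^2}
$$
is an admissible value of $r$. This choice gives $R=R_0$. As $2nr_0\le1$ and
$C_2\le dn(M+1)$, it also gives
$$
\frac1c\le C_2\,e^{2nr_0}\le C_2(1+4nr_0)\le C_2+\frac1{2C_1}=\frac1{C_3}.
$$
Moreover $\alpha^q\e\ge h^{-q}\e'$. So Theorems 5.1, 5.2, 6.1 and 6.4 of
\cite{AGY} are recovered with their original constants. The largest admissible
$r$ gives instead a radius $R>R_0$ that does not depend on $M$, with the same $C$.

Finally, Theorem 6.2 of \cite{AGY} asserts that there are positive constants
$K_3,K_4,C_6,C_7$, depending only on $d,\eta,m,M$, such that
$\rho_x\ge K_3h^{1-n}\e'$ for $\e\le C_6h^n$, and $\rho,\rho_a\ge K_4h^{-n}\e'$
for $\e\le C_7h^n$. If $\e\le Rh^n$, then
$\min\{\alpha^n\e,R\}\ge h^{-n}\e\ge h^{-n}\e'$. Theorem \ref{thm.errors}
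therefore gives this assertion with $C_6=C_7=R$, $K_3=5^{-n}/M$ and $K_4=5^{-n}$.

\end{document}
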